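\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,cite,hyperref}
\hypersetup{colorlinks, citecolor=blue, urlcolor=blue, linkcolor=blue}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}
\newtheorem*{LocalTheory}{Local Existence}
\newtheorem*{MainEstimate}{Main Interaction Estimate}
\newtheorem*{ExistenceTheorem}{Existence of Scattering Fields}
\newtheorem*{RigidityTheorem}{The Rigidity Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\D}{\partial}
\newcommand{\R}{\mathbb{R}}

\title[Rigidity for Alfv\'en Waves]{A short proof of the rigidity from infinity\\ for nonlinear Alfv\'en waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small localized perturbations of a constant magnetic field in an ideal incompressible plasma propagate as two families of Alfv\'en waves. Li and Yu showed that these waves are trivial whenever a suitable pair of their scattering fields is zero. We give a short proof of this theorem, including the construction of the global solution and of its scattering fields. A quadratic inequality for a single number, the total interaction of the two families, gives global existence and strong convergence in $L^2$. The rigidity then follows from the conservation of the energy of each family.
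\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a conducting fluid, the tension of the magnetic field lines carries disturbances along these lines. The resulting waves were predicted by Alfv\'en \cite{Alfven}. We consider an ideal incompressible fluid in $\R^3$ whose velocity $v$ is small and whose magnetic field $b$ is close to $B_0=(0,0,1)$. In the Els\"asser variables $z_\pm=v\pm(b-B_0)$, the equations of magnetohydrodynamics (MHD) become
\begin{equation}\label{eq:MHD}
\begin{cases}
\D_t z_+-\D_3 z_+=-\nabla p-z_-\cdot\nabla z_+,\\
\D_t z_-+\D_3 z_-=-\nabla p-z_+\cdot\nabla z_-,\\
\operatorname{div}z_+=\operatorname{div}z_-=0,
\end{cases}
\qquad p=(-\Delta)^{-1}\D_i\D_j\big(z_+^iz_-^j\big),
\end{equation}
with summation over repeated indices. Thus $z_+$ and $z_-$ travel in opposite directions along the $x_3$-axis, and every nonlinear term contains one factor from each family.

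\smallskip

The small data theory of \eqref{eq:MHD} starts with Bardos, Sulem and Sulem \cite{Bardos}, who worked in H\"older spaces. He, Xu and Yu \cite{He-Xu-Yu} and Cai and Lei \cite{Cai-Lei} obtained global solutions by weighted energy estimates, and \cite{He-Xu-Yu} also constructed scattering fields. Wei and Zhang \cite{Wei-Zhang} found a simpler route to global existence, through local energies and a comparison principle.

The rigidity problem was solved by Li and Yu \cite{Li-Yu}. They propagate weighted energies and fluxes uniformly in a position parameter, prove convergence to the scattering fields in weighted Sobolev spaces, and then solve the equations again from a large time back to $t=0$. Later, Li \cite{Li} proved that the scattering maps are locally invertible, and Duan and Li \cite{Duan-Li} obtained rates of convergence to the scattering fields. Both works rest on weighted estimates of the same kind. As reported in the introduction of \cite{ZLi}, Li has also proved a one-sided rigidity theorem, in which one vanishing scattering field forces the corresponding family to vanish. We have not seen that proof, and we claim no priority for the one-sided statement that comes out of our argument.

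\smallskip

Our proof has two parts. The first is the classical conservation of energy and cross helicity, which says that $\|z_+(t)\|_{L^2}$ and $\|z_-(t)\|_{L^2}$ are \emph{separately} constant. Rigidity is therefore immediate once the right hand sides of \eqref{eq:MHD} are known to lie in $L^1_tL^2_x$.

The second part, which supplies this integrability, is best explained on a one dimensional model. Let $e_+$, $e_-$ and $h$ be nonnegative functions of $(t,s)\in[0,T]\times\R$ with
\[
(\D_t\mp\D_s)e_\pm\leqslant h,\qquad \int_\R h\,ds\leqslant C\int_\R e_+e_-\,ds,\qquad \int_\R e_\pm(0,s)\,ds\leqslant\varepsilon,
\]
and let $Q=\iint e_+e_-\,ds\,dt$. Integration along characteristics bounds $e_\pm$ by a traveling wave $M_\pm(s\pm t)$ of mass at most $\varepsilon+CQ$. Two opposite characteristics cross only once, so that
\[
Q\leqslant\tfrac12(\varepsilon+CQ)^2,
\]
and $Q$ stays small by continuity in $T$. This is Tartar's argument \cite{Tartar} for semilinear hyperbolic systems with small $L^1$ data, a relative of Glimm's interaction estimate \cite{Glimm}. It uses the total mass of $h$ and nothing about its location, which makes it well suited to a nonlocal pressure.

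We shall take for $e_\pm(t,s)$ the $H^3$ norm of $z_\pm(t)$ near the plane $x_3=s$. The idea that such local norms obey transport inequalities is due to Wei and Zhang, and our Lemmas \ref{lem:product} and \ref{lem:energy} are variants of computations in \cite[Section 2]{Wei-Zhang}. They localize to balls, bound the pressure pointwise by splitting the Newtonian potential and using interior elliptic estimates, prove a comparison principle, and construct supersolutions. Their existence theorem allows viscosity and more general data than ours. Here, the localization to slabs reduces the pressure estimate to Plancherel's theorem, and the inequality for $Q$ replaces both the comparison principle and the supersolutions. The same number $Q$ controls the scattering. In contrast with \cite{Li-Yu}, we propagate no growing weight, and we need no fluxes, vorticity equations, decay rates or backward problem.

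\bigskip

We now fix the notation and state the results. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and $\langle s\rangle=(1+s^2)^{1/2}$. The relation $A\lesssim B$ means $A\leqslant CB$ with an absolute constant $C$. A \emph{solution} on a time interval $I$ is a pair $z_\pm\in C(I;H^4)\cap C^1(I;H^3)$ satisfying \eqref{eq:MHD}. Its pressure then belongs to $C(I;H^4)$. The only fact about \eqref{eq:MHD} that we quote is the classical local theory, which is also the starting point of \cite{Li-Yu,Wei-Zhang}.

\begin{LocalTheory}
Let $N\geqslant4$ be an integer. Divergence free data $z_\pm(0)\in H^N(\R^3)$ generate a unique maximal solution. It is defined on an open interval $I\ni0$ and belongs to $C(I;H^N)$. Near a finite endpoint of $I$, the quantity $\|z_+(t)\|_{H^3}+\|z_-(t)\|_{H^3}$ is unbounded.
\end{LocalTheory}

See \cite{Schmidt,CKS}, and \cite[Chapter 3]{Majda-Bertozzi} for the underlying energy method. The background field plays no role in it, since $\D_3$ is skew-adjoint on every $H^N$.

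Let $\phi(s)=c/\cosh s$, with $c>0$ chosen so that $\int_\R\phi^3=1$. This function is even, decays exponentially, and satisfies
\begin{equation}\label{eq:phi}
|\phi^{(k)}|\lesssim\phi,\qquad k=1,2,3.
\end{equation}
For $s\in\R$ and $x\in\R^3$, put $\phi_s(x)=\phi(x_3-s)$. The \emph{local norms} $e_\pm$ and the \emph{interaction rate} $q$ are given by
\[
W_\pm=\Big(\sum_{|\alpha|\leqslant3}|\D^\alpha z_\pm|^2\Big)^{\frac12},\qquad
e_\pm(t,s)=\|\phi_sW_\pm(t)\|,\qquad
q(t)=\int_\R e_+(t,s)\,e_-(t,s)\,ds.
\]

\begin{MainEstimate}
There is an absolute constant $\varepsilon_1>0$ with the following property. If $0<\varepsilon\leqslant\varepsilon_1$ and the divergence free data $z_\pm(0)\in H^4(\R^3)$ satisfy
\begin{equation}\label{eq:small}
\int_\R e_+(0,s)\,ds\leqslant\varepsilon,\qquad \int_\R e_-(0,s)\,ds\leqslant\varepsilon,
\end{equation}
then the solution exists for all $t\in\R$, and $\int_\R q(t)\,dt\leqslant2\varepsilon^2$.

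In particular, there is an absolute constant $\varepsilon_0>0$ such that this applies whenever
\begin{equation}\label{eq:LY}
\mathcal{E}^{N_*}(0):=\sum_{+,-}\sum_{k=0}^{N_*+1}\big\|\langle x_3\pm a\rangle^{1+\delta}\nabla^kz_\pm(0)\big\|^2\leqslant\varepsilon_0^2
\end{equation}
for some $a\in\R$, some $\delta\geqslant0$ and some integer $N_*\geqslant3$.
\end{MainEstimate}

The hypothesis of \cite{Li-Yu} is \eqref{eq:LY} with $\delta\in(0,\frac23)$ and $N_*\geqslant5$. As in that paper, the scattering fields are defined by integrating \eqref{eq:MHD} along the straight lines $\tau\mapsto(\tau,y\mp\tau B_0)$:
\begin{equation}\label{eq:fields}
\begin{split}
z_\pm(+\infty;y)&=z_\pm(0,y)-\int_0^{+\infty}\big(\nabla p+z_\mp\cdot\nabla z_\pm\big)(\tau,y\mp\tau B_0)\,d\tau,\\
z_\pm(-\infty;y)&=z_\pm(0,y)-\int_0^{-\infty}\big(\nabla p+z_\mp\cdot\nabla z_\pm\big)(\tau,y\mp\tau B_0)\,d\tau.
\end{split}
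\end{equation}
The label $y=(x_1,x_2,u_\mp)$ of a line, where $u_\mp=x_3\pm t$, identifies the future infinity $\mathcal{F}_\pm$ and the past infinity $\mathcal{P}_\pm$ with $\R^3$.

\begin{ExistenceTheorem}
For every global solution with $\int_\R q\,dt<\infty$, the integrals \eqref{eq:fields} converge absolutely for every $y\in\R^3$. Moreover, $z_\pm(t,\cdot\mp tB_0)$ converges in $H^2(\R^3)$ to $z_\pm(+\infty;\cdot)$ as $t\to+\infty$, and to $z_\pm(-\infty;\cdot)$ as $t\to-\infty$.
\end{ExistenceTheorem}

\begin{RigidityTheorem}
For every global solution with $\int_\R q\,dt<\infty$, and in particular for every solution whose data satisfy \eqref{eq:LY}, we have
\begin{equation}\label{eq:norms}
\|z_\pm(-\infty;\cdot)\|=\|z_\pm(t)\|=\|z_\pm(+\infty;\cdot)\|\qquad\text{for all }t\in\R.
\end{equation}
Consequently, $(z_+,z_-)\equiv(0,0)$ on $\R\times\R^3$ in each of the following cases:
\begin{enumerate}[(1)]
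\item $z_+(+\infty;\cdot)\equiv0$ on $\mathcal{F}_+$ and $z_-(+\infty;\cdot)\equiv0$ on $\mathcal{F}_-$;
\item $z_+(-\infty;\cdot)\equiv0$ on $\mathcal{P}_+$ and $z_-(+\infty;\cdot)\equiv0$ on $\mathcal{F}_-$.
\end{enumerate}
\end{RigidityTheorem}

Cases (1) and (2) are the Rigidity Theorems 1 and 2 of \cite{Li-Yu}. The weighted energy and flux bounds that serve as tools there are neither used nor reproved here.

\smallskip

Section \ref{sec:interaction} contains the proof of the Main Interaction Estimate. In Section \ref{sec:rigidity} we construct the scattering fields and deduce the rigidity.

\section{The interaction estimate for Alfv\'en waves}\label{sec:interaction}

The lemmas of this section hold for every solution, without any smallness assumption. All error terms will be bounded pointwise by the function
\[
S=G+\sum_{1\leqslant|\alpha|\leqslant3}|\D^\alpha p|,\qquad\text{where}\qquad
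G=\sum_{\substack{|\beta|,|\gamma|\leqslant3\\ |\beta|+|\gamma|\leqslant4}}|\D^\beta z_+|\,|\D^\gamma z_-|,
\]
and we shall measure $S$ in the norm
\[
\|f\|_Y=\|f\|+\int_\R\|\phi_sf\|\,ds.
\]

\subsection{Preliminary estimates}

\begin{Lemma}\label{lem:weight}
Uniformly in $r\in\R$ and $0\leqslant\omega\leqslant2$, we have
\begin{align}
\int_\R\langle s-r\rangle^{2\omega}\|\phi_sf\|^2\,ds&\lesssim\|\langle x_3-r\rangle^\omega f\|^2,\label{eq:L2}\\
\|f\|_Y&\lesssim\|\langle x_3-r\rangle f\|.\label{eq:L1}
\end{align}
Moreover, if $f=\int_\R f_r\,dr$, the integral being absolutely convergent in $L^2(\R^3)$, then
\begin{equation}\label{eq:pieces}
\|f\|_Y\lesssim\int_\R\|\langle x_3-r\rangle f_r\|\,dr.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\langle s-r\rangle\leqslant2\langle x_3-s\rangle\langle x_3-r\rangle$ and $\phi$ decays exponentially,
\[
\int_\R\langle s-r\rangle^{2\omega}\phi(x_3-s)^2\,ds\lesssim\langle x_3-r\rangle^{2\omega}.
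\]
Multiplying by $|f|^2$ and integrating in $x$ gives \eqref{eq:L2}. The case $\omega=1$ and the Cauchy--Schwarz inequality give \eqref{eq:L1}, because $\int_\R\langle s-r\rangle^{-2}ds=\pi$. Finally, Minkowski's inequality and Tonelli's theorem give $\|f\|_Y\leqslant\int_\R\|f_r\|_Y\,dr$, and \eqref{eq:pieces} follows from \eqref{eq:L1}.
\end{proof}

By \eqref{eq:L2} with $\omega=0$, applied to $W_\pm(t)$ and to $W_\pm(t)-W_\pm(t')$, the maps $t\mapsto e_\pm(t,\cdot)$ are continuous with values in $L^2(\R)$. Hence \emph{$q$ is finite and continuous for every solution}.

In the next two lemmas the time is fixed, and we omit it.

\begin{Lemma}\label{lem:product}
For all $r\in\R$, we have $\|\langle x_3-r\rangle\phi_r^3G\|\lesssim e_+(r)e_-(r)$.
\end{Lemma}

\begin{proof}
As $\langle x_3-r\rangle\phi_r\lesssim1$, it is enough to bound in $L^2$ the products $|\phi_r\D^\beta z_+|\,|\phi_r\D^\gamma z_-|$ that make up $\phi_r^2G$. By \eqref{eq:phi} and the Leibniz rule,
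\[
\|\phi_r\D^\beta z_\pm\|_{H^{3-|\beta|}}\lesssim e_\pm(r),\qquad|\beta|\leqslant3.
\]
If $|\beta|\leqslant1$ or $|\gamma|\leqslant1$, we place the corresponding factor in $H^2\subset L^\infty$ and the other one in $L^2$. Otherwise $|\beta|=|\gamma|=2$, and we place both factors in $H^1\subset L^4$.
\end{proof}

\subsection{The bound on the pressure}

\begin{Lemma}\label{lem:source}
We have $\|S\|_Y\lesssim q$.
\end{Lemma}

\begin{proof}
Since $\int_\R\phi_r^3\,dr=1$, we have $G=\int_\R\phi_r^3G\,dr$. Thus \eqref{eq:pieces} and Lemma \ref{lem:product} give $\|G\|_Y\lesssim q$.

We decompose the source of the pressure in the same way. Fix $i,j$ and set $F_r=\phi_r^3z_+^iz_-^j$. By \eqref{eq:phi}, all derivatives of order at most $3$ of $F_r$ and of $(x_3-r)F_r$ are bounded pointwise by $C\langle x_3-r\rangle\phi_r^3G$. Lemma \ref{lem:product} therefore gives
\begin{equation}\label{eq:Fr}
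\|F_r\|_{H^3}+\|(x_3-r)F_r\|_{H^3}\lesssim e_+(r)e_-(r).
\end{equation}
In particular, $z_+^iz_-^j=\int_\R F_r\,dr$ with absolute convergence in $H^3$.

Let $1\leqslant|\alpha|\leqslant3$, and write $T_m$ for the Fourier multiplier with symbol $m$. By \eqref{eq:MHD}, $\D^\alpha p$ is the sum over $i,j$ of the functions
\[
T_m\big(z_+^iz_-^j\big)=\int_\R T_mF_r\,dr,\qquad m(\xi)=-(\mathrm{i}\xi)^\alpha\frac{\xi_i\xi_j}{|\xi|^2}.
\]
The symbol $m$ is smooth away from the origin and homogeneous of degree $|\alpha|\geqslant1$. Hence it is locally Lipschitz on all of $\R^3$, and $|m|+|\nabla m|\lesssim(1+|\xi|)^3$. Multiplication by $x_3$ corresponds to $\mathrm{i}\D_{\xi_3}$, so the product rule yields
\[
(x_3-r)T_mF_r=T_m\big((x_3-r)F_r\big)+\mathrm{i}\,T_{\D_{\xi_3}m}F_r.
\]
By Plancherel's theorem and \eqref{eq:Fr},
\[
\|\langle x_3-r\rangle T_mF_r\|\lesssim\|F_r\|_{H^3}+\|(x_3-r)F_r\|_{H^3}\lesssim e_+(r)e_-(r).
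\]
Now \eqref{eq:pieces} gives $\|\D^\alpha p\|_Y\lesssim q$.
\end{proof}

\subsection{The local energy bounds}

\begin{Lemma}\label{lem:energy}
The norms $\|z_+(t)\|$ and $\|z_-(t)\|$ are constant in time. Moreover, let either $\lambda_\pm\equiv1$, or $\lambda_\pm(t,x)=\phi_{u\mp t}(x)$ for some $u\in\R$. Then for $t\geqslant0$, with an absolute constant $C$,
\begin{equation}\label{eq:energy}
\|(\lambda_\pm W_\pm)(t)\|\leqslant\|(\lambda_\pm W_\pm)(0)\|+C\int_0^t\|(\lambda_\pm S)(\tau)\|\,d\tau.
\end{equation}
\end{Lemma}

\begin{proof}
We treat $z_+$; for $z_-$, exchange the two families and replace $\D_t-\D_3$ by $\D_t+\D_3$. The weight $\lambda=\lambda_+$ is bounded and independent of $x_1,x_2$, and it satisfies $(\D_t-\D_3)\lambda=0$ and $|\D_3\lambda|\lesssim\lambda$. For $|\alpha|\leqslant3$, the divergence free field $w=\D^\alpha z_+\in C(I;H^1)\cap C^1(I;L^2)$ solves
\[
(\D_t-\D_3)w+z_-\cdot\nabla w=-R-\nabla\D^\alpha p,\qquad
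R=\sum_{0\neq\gamma\leqslant\alpha}\binom{\alpha}{\gamma}\D^\gamma z_-\cdot\nabla\D^{\alpha-\gamma}z_+.
\]
We multiply by $\lambda^2w$ and integrate over $\R^3$. Since $\operatorname{div}z_-=0$, we obtain
\begin{equation}\label{eq:identity}
\frac12\frac{d}{dt}\|\lambda w\|^2=\int\lambda\,(z_-\cdot\nabla\lambda)\,|w|^2-\int\lambda^2w\cdot R-\int\lambda^2w\cdot\nabla\D^\alpha p.
\end{equation}
Since $\operatorname{div}w=0$, the last term can also be written as
\begin{equation}\label{eq:parts}
-\int\lambda^2w\cdot\nabla\D^\alpha p=2\int\lambda\,(w\cdot\nabla\lambda)\,\D^\alpha p.
\end{equation}
For $\lambda\equiv1$ and $\alpha=0$, the right hand side of \eqref{eq:identity} is therefore zero. This is the conservation law.

In general, each of the three terms on the right of \eqref{eq:identity} is at most $C\int\lambda^2|w|S$. For the first two, this follows from $|z_-||w|+|R|\lesssim G$. For the third, it follows from $|\nabla p|\leqslant S$ if $\alpha=0$, and from \eqref{eq:parts} if $\alpha\neq0$. Summing over $\alpha$, we get
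\[
\frac{d}{dt}\|\lambda W_+\|^2\lesssim\|\lambda W_+\|\,\|\lambda S\|.
\]
Thus $\frac{d}{dt}(\|\lambda W_+\|^2+\eta)^{1/2}\lesssim\|\lambda S\|$ for every $\eta>0$. We integrate in time and let $\eta\to0$.
\end{proof}

\subsection{The bootstrap argument}

We now prove the Main Interaction Estimate. Assume \eqref{eq:small}, and let $[0,T^*)$ be the maximal forward interval of existence. For $0\leqslant T<T^*$, define
\[
Q(T)=\int_0^Tq(t)\,dt,\qquad
M_\pm(u)=e_\pm(0,u)+C\int_0^T\|\phi_{u\mp\tau}S(\tau)\|\,d\tau,
\]
where $C$ is the constant in \eqref{eq:energy}. With $\lambda_\pm=\phi_{u\mp t}$, that inequality gives $e_\pm(t,u\mp t)\leqslant M_\pm(u)$ for all $u$, that is,
\[
e_\pm(t,s)\leqslant M_\pm(s\pm t),\qquad0\leqslant t\leqslant T,\ \ s\in\R.
\]
By Tonelli's theorem and Lemma \ref{lem:source}, there is an absolute constant $C_0>0$ such that
\[
\int_\R M_\pm(u)\,du\leqslant\varepsilon+C\int_0^T\|S(\tau)\|_Y\,d\tau\leqslant\varepsilon+C_0Q(T).
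\]
The change of variables $(t,s)\mapsto(s+t,s-t)$ has Jacobian $2$. Hence
\begin{equation}\label{eq:quadratic}
Q(T)\leqslant\iint_{\R^2}M_+(s+t)\,M_-(s-t)\,ds\,dt\leqslant\frac12\big(\varepsilon+C_0Q(T)\big)^2.
\end{equation}
Take $\varepsilon_1=1/(4C_0)$. If $Q(T)=\varepsilon^2$ for some $T<T^*$, then \eqref{eq:quadratic} gives $\varepsilon^2\leqslant\frac{25}{32}\varepsilon^2$, which is false. Since $Q$ is continuous and $Q(0)=0$, it follows that $Q<\varepsilon^2$ on $[0,T^*)$.

Next, \eqref{eq:energy} with $\lambda_\pm\equiv1$ and Lemma \ref{lem:source} show that
\[
\|W_\pm(t)\|\leqslant\|W_\pm(0)\|+C_0\varepsilon^2,\qquad0\leqslant t<T^*.
\]
The $H^3$ norms thus remain bounded. Therefore $T^*=+\infty$ and $\int_0^{+\infty}q\,dt\leqslant\varepsilon^2$.

For negative times, observe that $(z_+,z_-,p)(-t,-x)$ also solves \eqref{eq:MHD}. Because $\phi$ is even, its local norms are $e_\pm(-t,-s)$, so it satisfies \eqref{eq:small} as well. Hence the solution is global and $\int_\R q\,dt\leqslant2\varepsilon^2$.

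Finally, data satisfying \eqref{eq:LY} belong to $H^{N_*+1}\subset H^4$, and \eqref{eq:L1} with $r=\mp a$ gives
\[
\int_\R e_\pm(0,s)\,ds\lesssim\|\langle x_3\pm a\rangle W_\pm(0)\|\lesssim\mathcal{E}^{N_*}(0)^{\frac12}\leqslant\varepsilon_0.
\]
So \eqref{eq:small} holds with $\varepsilon=\varepsilon_1$ if $\varepsilon_0$ is a small enough constant, independent of $a$, $\delta$ and $N_*$. \qed

\section{The proof of the rigidity theorem}\label{sec:rigidity}

Throughout this section, $(z_+,z_-)$ is a global solution with $\int_\R q\,dt<\infty$.

\subsection{The construction of the scattering fields}

Let $\rho_\pm=\nabla p+z_\mp\cdot\nabla z_\pm$. The derivatives of $\rho_\pm$ of order at most $2$ are bounded pointwise by $CS$. Hence Lemma \ref{lem:source} and the Sobolev inequality give
\begin{equation}\label{eq:integrable}
\int_\R\|\rho_\pm(\tau)\|_{L^\infty}\,d\tau\lesssim\int_\R\|\rho_\pm(\tau)\|_{H^2}\,d\tau\lesssim\int_\R q(\tau)\,d\tau<\infty.
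\end{equation}
The functions $\rho_\pm$ are continuous, and by \eqref{eq:MHD},
\[
z_\pm(t,y\mp tB_0)=z_\pm(0,y)-\int_0^t\rho_\pm(\tau,y\mp\tau B_0)\,d\tau.
\]
Both norms in \eqref{eq:integrable} are invariant under translations. As $t\to+\infty$ or $t\to-\infty$, the last integral therefore converges absolutely, both at every point $y$ and in $H^2(\R^3)$. Convergence in $H^2$ implies uniform convergence, so the two limits agree. This proves the Existence of Scattering Fields. \qed

\subsection{The rigidity}

By the convergence just proved and the conservation law of Lemma \ref{lem:energy}, for every $t\in\R$,
\[
\|z_\pm(+\infty;\cdot)\|=\lim_{\tau\to+\infty}\|z_\pm(\tau,\cdot\mp\tau B_0)\|=\lim_{\tau\to+\infty}\|z_\pm(\tau)\|=\|z_\pm(t)\|.
\]
The same holds at $-\infty$, which proves \eqref{eq:norms}. In each of the cases (1) and (2), one scattering field of $z_+$ and one scattering field of $z_-$ vanish. Hence $\|z_+(t)\|=\|z_-(t)\|=0$ for all $t$, and the continuous fields $z_\pm$ are identically zero. \qed

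\begin{Remark}
Nothing depends on how our $\varepsilon_0$ compares with the unspecified constant of \cite{Li-Yu}. Indeed, every solution with bounded weighted energy has finite total interaction, whatever its size. Suppose that $\|\langle x_3\pm(t+a)\rangle^{\omega}W_\pm(t)\|\leqslant K$ for all $t$, where $\omega=1+\delta\in(1,2]$. Since $\langle t+a\rangle\leqslant\langle s+t+a\rangle\langle s-t-a\rangle$ for all $s$, the Cauchy--Schwarz inequality and \eqref{eq:L2} give $q(t)\lesssim K^2\langle t+a\rangle^{-\omega}$. This is integrable, so the Rigidity Theorem applies.
\end{Remark}

\end{document}
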